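# Rectification of pre-Calabi-Yau algebras to double Poisson algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández and Herscovich identified double Poisson dg algebras with the pre-Calabi-Yau algebras that are nice and fully manageable. We prove that, when the cohomology is finite dimensional, their correspondence induces a bijection between quasi-isomorphism classes of double Poisson dg algebras and those of all homotopy double Poisson gebras, with no bound on the higher operations. Morphisms can be rectified too, and an arbitrary pre-Calabi-Yau algebra with finite dimensional cohomology has a model whose operations have at most two outputs. A double $P_\infty$-algebra that is finite dimensional in each degree shows that the finiteness hypothesis cannot be dropped.

## 1. Introduction

There are two standard noncommutative versions of a Poisson structure. A double Poisson algebra [VdB] has a product and a single bracket $A\otimes A\to A\otimes A$. A pre-Calabi-Yau algebra [KTV] has operations with any number of inputs and outputs. Extending work of Iyudu and Kontsevich (see [IKV]), Fernández and Herscovich proved that double Poisson dg algebras correspond bijectively to nice, fully manageable pre-Calabi-Yau algebras ([FH], Thm. 5.2). These conditions force all but three kinds of operations to vanish, and quasi-isomorphisms do not preserve them. The introduction of [FH] proposes to study quasi-isomorphism classes of double Poisson dg algebras through this correspondence. For that one must know which classes it reaches, and whether it merges distinct ones.

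Later work has enlarged the dictionary. It now covers double quasi-Poisson algebras [FH2] and general morphisms [Bo1], and homotopy invariant notions of double Poisson structure are developed in [Ye] and [Pr]. The closest results to ours are due to Leray and Vallette [LV]. They identify homotopy double Poisson gebras with the pre-Calabi-Yau algebras in which any two outputs are separated by an input. We call these *reduced*. For an operad, the two questions above would now be settled by rectification. That argument needs free algebras, which do not exist over a properad (see [HLV1], §4.4). Hoffbeck, Leray and Vallette [HLV2] do replace $\infty$-quasi-isomorphisms by zigzags of quasi-isomorphisms, but the intermediate terms are again homotopy gebras.

Our main result answers both questions when the total cohomology is finite dimensional (Theorem 5.1). Every reduced pre-Calabi-Yau algebra is then quasi-isomorphic to a double Poisson dg algebra, which is unique up to zigzags of quasi-isomorphisms of double Poisson dg algebras. Its bracket takes values in the ordinary tensor product, with no completion. We also rectify morphisms (Theorem 5.5). Without reducedness, all operations with three or more outputs can still be removed (Theorem 6.1). Without finite dimensionality, rectification fails (Theorem 6.2).

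We borrow several ideas. We describe morphisms by a Hamilton-Jacobi equation, as Voronov does for thick morphisms [Vo]. Our first quiver is a discrete half-line, suggested by the description of Poisson structures as boundary conditions in [BY]. It is doubled in the manner of Calabi-Yau completions [Ke]. The last step of the rectification is a form of the cobar-bar construction; double brackets on cobar constructions appear in [BCER] and [LZZ]. The obstruction in Theorem 6.2 adapts the notion of strength of a polynomial [AH].

Sections 2 and 3 fix the language and recall the results we use. Section 4 shows how to obtain pre-Calabi-Yau algebras from quivers. Section 5 proves the main theorem, and Section 6 examines its two hypotheses.

## 2. Notations and conventions

### 2.1. Generalities

We work over a field $\Bbbk$ of characteristic zero, with cohomological gradings. We fix $d\in\mathbb Z$ and put $n=d+1$. Algebras are nonunitary. Double Poisson dg algebras are as in [FH], Def. 3.1, with bracket of degree $-d$. "Finite dimensional" refers to the total dimension.

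The following is proved by successive approximation.

**Fact 2.1.** *Let $C=\prod_{m\ge0}C_m$ (degreewise) be a complex whose differential preserves each $\prod_{k\ge m}C_k$. If the induced complexes $C_m$ are acyclic, so is $C$.*

### 2.2. Polyvectors on quivers

Let $\Gamma$ be a graded quiver, possibly infinite. Paths are written from left to right. A *series* is a homogeneous, possibly infinite, linear combination of paths. A *cyclic series* is such a combination of *cycles*, that is, classes $[u]$ of closed paths subject to $[uv]=(-1)^{|u||v|}[vu]$. For an arrow $y$, set
$$\partial_y[u]=\sum_{u=u'yu''}(-1)^{|u'|(|y|+|u''|)}u''u',\qquad \partial^R_yF=(-1)^{|y|(|F|-|y|)}\partial_yF .$$
Derivations vanish on the vertices and act on series term by term. A derivation $\delta$ satisfies
$$\delta F=\sum_y[\delta(y)\,\partial_yF].\tag{2.1}$$

Call the arrows of $\Gamma$ *inputs*. To each input $y$ attach an opposite arrow $p_y$ of degree $n-|y|$, called an *output*. A *polyvector* is a cyclic series in inputs and outputs, with all cycles of length at least two, that satisfies the following condition.

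> For any paths $u_1,\dots,u_k$ of $\Gamma$, possibly trivial, only finitely many cycles $[u_1p_{y_1}\cdots u_kp_{y_k}]$ occur.

Polyvectors form a graded Lie algebra under the necklace bracket of degree $-n$ (see [Ko], [KTV]):
$$\{F,G\}=\sum_y\Big([\partial^R_{p_y}F\;\partial_yG]-(-1)^{|y||p_y|}[\partial^R_yF\;\partial_{p_y}G]\Big).$$
The finiteness condition makes each coefficient of $\{F,G\}$ a finite sum, and it passes to $\{F,G\}$.

## 3. Pre-Calabi-Yau structures and their morphisms

### 3.1. Structures

Let $V$ be a graded vector space with homogeneous basis $(v_j)$. Consider the one-vertex quiver with loops $x_j$ of degree $1-|v_j|$, and write $q_j=p_{x_j}$. Polyvectors on it are cyclically invariant families of multilinear maps between tensor powers of $V$, so the notions below do not depend on the basis.

**Definition 3.1.** A *$d$-pre-Calabi-Yau structure* on $V$ is a polyvector $\Phi$ of degree $n+1$, with an output in each cycle, such that $\{\Phi,\Phi\}=0$. Its terms of type $[xq]$ give the differential of $V$. The structure is

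1. *minimal* if that differential vanishes;
2. *reduced* if no cycle has two adjacent outputs;
3. *short* if each cycle has at most two outputs;
4. *strict* if each cycle is of type $[xq]$, $[xxq]$ or $[xqxq]$.

This is the definition of [KTV]. If $V$ is finite dimensional, $\Phi$ is the potential of a cyclic $A_\infty$-structure on $V\oplus V^\#[d-1]$ having $V$ as a subalgebra. "Strict" then means nice and fully manageable.

In this language, [FH], Thm. 5.2, says that **strict structures are double Poisson dg algebra structures**. The three types of terms are the differential, the product and the double bracket. Reduced structures are the homotopy double Poisson gebras of [LV]. They include the double $P_\infty$-algebras, by [FH], Thm. 6.3.

### 3.2. Morphisms

**Definition 3.2.** Let $(A,\Pi)$ and $(V,\Phi)$ be pre-Calabi-Yau algebras, with letters $y,p$ and $x,q$ respectively. A *morphism* $F:A\rightsquigarrow V$ is a polyvector $F(y,q)$ of degree $n$, with an output in each cycle, such that
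$$\Pi(y,\partial_yF)=\Phi(\partial^R_qF,q).\tag{HJ}$$
Here $p_y$ is replaced by $\partial_yF$ on the left, and $x_j$ by $\partial^R_{q_j}F$ on the right.

The terms $[yq]$ of $F$ give a chain map $F_1:A\to V$, and $F$ is a *quasi-isomorphism* if $F_1$ is one. We call $F$ *reduced* if it has no adjacent outputs, *linear* if each cycle has one output, and *strict* if it only has terms $[yq]$.

Expanding (HJ) gives the two sums of diagrams that define morphisms in [KTV] and [LV]. Reduced morphisms are the $\infty$-morphisms of homotopy double Poisson gebras. Strict morphisms between strict structures are morphisms of double Poisson dg algebras.

We use the following instance of the homotopy transfer and inversion theorems for gebras.

**Theorem 3.3** ([HLV1], Thms. 4.14 and 4.18; [LV], §4; see also [Bo2]). *Morphisms can be composed, and $(F'\circ F)_1=F'_1F_1$. Every pre-Calabi-Yau algebra has a quasi-isomorphism to a minimal structure on its cohomology. For every quasi-isomorphism there is one in the opposite direction. The same statements hold within reduced structures and reduced morphisms.*

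### 3.3. The two-vertex form

Reduced structures and morphisms will be written on two vertices $-$ and $+$. Inputs go from $-$ to $+$ and outputs go back. An extra arrow $c:+\to-$ of degree $0$ is inserted between adjacent inputs. Thus $[xxq]$ becomes $[xcxq]$.

Erasing $c$ identifies the cycles of this quiver with the cyclic words having no adjacent outputs. It also commutes with the derivatives in all other letters. Hence Definitions 3.1 and 3.2 keep their form, and the output $p_c$ never occurs.

## 4. Presentations by quivers

A *based quiver* is a graded quiver $\Gamma$ with distinguished vertices $-\neq+$ and a distinguished arrow $c:+\to-$ of degree $0$. A *presentation* is a based quiver together with a polyvector $P$ of degree $n+1$ such that $\{P,P\}=0$, each cycle of $P$ has one or two outputs, and $p_c$ does not occur.

### 4.1. The Hamilton-Jacobi equation

Let $(\Gamma,P)$ be a presentation. Add arrows $x_j:-\to+$ with outputs $q_j$. Let $\Phi$ be a polyvector of degree $n+1$ in $x$, $q$ and $c$. For a polyvector $\Sigma$ of degree $n$ in the arrows $y$ of $\Gamma$ and the $q_j$, put
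$$E(\Sigma)=P(y,\partial_y\Sigma)-\Phi(\partial^R_q\Sigma,q).$$

The Lie algebra automorphism $e^{\{\Sigma,-\}}$ is the substitution $p_y\mapsto p_y-\partial_y\Sigma$, $x_j\mapsto x_j+\partial^R_{q_j}\Sigma$. It is well defined because it replaces letters by nontrivial paths. Set
$$\bar P=-P(y,-p),\qquad \Theta=e^{\{\Sigma,-\}}(\bar P+\Phi).$$
Let $\Theta_k$ be the part of $\Theta$ with exactly $k$ letters among the $p_y$ and $x_j$. Then $\Theta_0=-E(\Sigma)$. Moreover, $D_\Sigma=\{\Theta_1,-\}$ acts on series in $y,q$ as the derivation
$$D_\Sigma(y)=(\partial^R_{p_y}P)(y,\partial_y\Sigma),\qquad D_\Sigma(q_j)=\pm(\partial_{x_j}\Phi)(\partial^R_q\Sigma,q).\tag{4.1}$$

**Lemma 4.1.**

(a) *$E(\Sigma+T)=E(\Sigma)+D_\Sigma T-\sum_{k\ge2}\frac1{k!}\{T,-\}^k\,\Theta_k$.*

(b) *$-2D_\Sigma E(\Sigma)=\{\Phi,\Phi\}(\partial^R_q\Sigma,q)$.*

*Proof.* The bracket lowers the number of letters $p,x$ by one. Since $\{T,\Sigma\}=0$, we have $-E(\Sigma+T)=(e^{\{T,-\}}\Theta)_0$, which is (a). Next, $\{\bar P,\bar P\}=0$, and $\{\bar P,\Phi\}=0$ because $p_c$ does not occur. Hence $\{\Theta,\Theta\}=e^{\{\Sigma,-\}}\{\Phi,\Phi\}$. The part of this identity without $p,x$ is (b). ∎

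### 4.2. The algebra defined by a presentation

Call a path of $\Gamma$ *primitive* if it goes from $-$ to $+$ and does not contain $c$. Every path from $-$ to $+$ is uniquely of the form $g_1cg_2\cdots cg_k$ with the $g_i$ primitive.

Let $G=G(\Gamma,P)$ have one basis vector $v_g$ of degree $1-|g|$ for each primitive path $g$. Denote its input and output by $x_g$ and $q_g$, and put $K=\sum_g[g\,q_g]$.

**Lemma 4.2.** *There is a unique short reduced structure $\Pi_G$ on $G$ such that*
$$P(y,\partial_yK)=\Pi_G|_{x_g=g}.\tag{4.2}$$
*Let $(V,\Phi)$ be reduced, and let $F(y,q)$ satisfy $E(F)=0$ and have an output in each cycle. Then $F$, rewritten in the $x_g$, is a reduced morphism $G\rightsquigarrow V$.*

*Proof.* The left side of (4.2) is a polyvector with cycles $[uq_g]$ and $[uq_gu'q_{g'}]$, where $u,u'$ go from $-$ to $+$. By unique factorization, the substitution $x_g\mapsto g$ is a bijection on cycles containing an output. This defines $\Pi_G$. Lemma 4.1(b), applied to $\Sigma=K$ and $\Phi=\Pi_G$, gives $\{\Pi_G,\Pi_G\}|_{x_g=g}=0$. Thus $\{\Pi_G,\Pi_G\}=0$.

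By the chain rule, the substitution $q_g\mapsto(\partial_{x_g}F)|_{x_g=g}$ turns $\partial_yK$ into $\partial_yF$ for every $y\ne c$. Applying it to (4.2) and using $E(F)=0$ gives (HJ). ∎

Up to a shift, the complex dual to $G$ is the space $C(\Gamma,P)$ of series of primitive paths. Its differential is the derivation $y\mapsto\partial^R_{p_y}P|_{p=c=0}$. The dual of $F_1$ is $x_j\mapsto\partial^R_{q_j}F|_{q=c=0}$.

### 4.3. The strict envelope

**Proposition 4.3.** *Let $(G,\Pi)$ be short and reduced. There are a double Poisson dg algebra $U(G)$, free as a graded algebra, and a linear quasi-isomorphism $\iota:G\rightsquigarrow U(G)$. For every linear morphism $F:G\rightsquigarrow A$ with $A$ strict, there is a strict morphism $\phi:U(G)\to A$ with $\phi\iota_1=F_1$.*

*Proof.* Take the quiver with vertices $\pm$, the inputs $y:-\to+$ of $G$, and arrows $c,c',\kappa:+\to-$ of degrees $0,0,-1$. Put
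$$P=\Pi|_{c=c'}+[(c-c')p_\kappa].$$
Since $\kappa$, $p_c$ and $p_{c'}$ do not occur in $P$, this is a presentation. Let $U(G)$ be the algebra it defines.

The only terms of $P(y,\partial_yK)$ that contain $c$ are
$$[c\,\partial_\kappa K]=\sum_{g,g'}\pm[g\,c\,g'\,q_{g\kappa g'}].$$
So $U(G)$ is strict, with product $v_gv_{g'}=\pm v_{g\kappa g'}$. It is freely generated by the $v_g$ for which $g$ does not contain $\kappa$.

Put $\iota=K|_{\kappa=0,\,c'=c}$. The same specialization of (4.2) is (HJ) for $\iota$. The dual of $\iota_1$ is onto, and its kernel consists of the series of primitive paths that contain $c'$ or $\kappa$. Filter the kernel by the number of these letters. In each graded piece, the first such letter contributes the contractible tensor factor $\kappa\mapsto-c'$. By Fact 2.1, $\iota$ is a quasi-isomorphism.

Now write $F=\sum_g[g|_{c'=c}\,f_g]$, where $v_g$ runs over the generators and $f_g$ is a finite combination of outputs of $A$. Let $\phi$ be the morphism of graded algebras given on the generators by the $f_g$. Then $\phi\iota_1=F_1$.

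The defect of (HJ) for $\phi$ has three components. They measure compatibility with the differential, the product and the bracket, and the second one vanishes. Substitute $x_g\mapsto\partial^R_{q_g}\iota$ in the defect. By (HJ) for $\iota$, the result is the defect of $F$, which is zero. This substitution sends the generators to distinct paths and all other $x_g$ to zero. Hence the first and third components vanish on generators. By the Leibniz rules they are derivations along $\phi$ in each argument, so they vanish. ∎

### 4.4. Solving the Hamilton-Jacobi equation

Let $(V,\Phi)$ be reduced, minimal and finite dimensional. Suppose that the arrows of $\Gamma$ have *weights* in $\{0,1,2\}$, with $\operatorname{wt}(c)=0$. Set
$$\operatorname{wt}(p_y)=3-\operatorname{wt}(y),\qquad\operatorname{wt}(x_j)=1,\qquad\operatorname{wt}(q_j)=2.$$
The bracket lowers the weight by $3$, and all cycles of $\Phi$ have weight at least $4$. A subscript $[m]$ denotes the part of weight $m$.

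Suppose that all cycles of $P$, and of a given polyvector $\Sigma^0(y,q)$ of degree $n$, have weight at least $3$. Let $D$ be the weight-preserving part of $D_{\Sigma^0}$. If $E(\Sigma^0)_{[3]}=0$, then $D^2=0$, by the weight $3$ part of $\{\Theta_1,\Theta_1\}+2\{\Theta_2,\Theta_0\}=0$.

Let $\mathcal N$ be the space of all cyclic series supported on some fixed set of cycles in $y,q$ of weight at least $4$. Its elements are polyvectors, because there are finitely many $q_j$.

**Lemma 4.4.** *Assume that $(\mathcal N,D)$ is an acyclic complex, and that $E(\Sigma^0+T)\in\mathcal N$ for all $T\in\mathcal N$ of degree $n$. Then $E(\Sigma)=0$ for some $\Sigma\in\Sigma^0+\mathcal N$.*

*Write $S=\Sigma|_{q=0}$, $F=\Sigma-S$ and $P^S=P(y,p+\partial_yS)$. Then $(\Gamma,P^S)$ is a presentation, and $F$ defines a reduced morphism $G(\Gamma,P^S)\rightsquigarrow V$. The differential of $C(\Gamma,P^S)$ is $D|_{q=c=0}$ plus terms that raise the weight.*

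*Proof.* Suppose that $\Sigma\in\Sigma^0+\mathcal N$ and that $E(\Sigma)$ has weight at least $m\ge4$. The derivation $D_\Sigma$ is $D$ plus terms that raise the weight. By Lemma 4.1(b), $DE(\Sigma)_{[m]}=0$. So $E(\Sigma)_{[m]}=-DT$ for some $T\in\mathcal N$ of degree $n$ and weight $m$. The terms with $k\ge2$ in Lemma 4.1(a) have weight at least $2m-3>m$. Thus $E(\Sigma+T)$ has weight at least $m+1$. Summing the successive corrections gives the solution.

The polyvector $P^S=e^{-\{S,-\}}P$ has zero self-bracket, at most two outputs per cycle, and no $p_c$. Its part without outputs is $P(y,\partial_yS)=E(\Sigma)|_{q=0}=0$. Finally,
$$P^S(y,\partial_yF)=P(y,\partial_y\Sigma)=\Phi(\partial^R_qF,q).$$
Lemma 4.2 and (4.1) give the remaining claims. ∎

Both applications below have the same leading terms.

**Fact 4.5.** *Suppose that certain arrows $w$ of weight $1$ are paired with opposite arrows $w^*$ of weight $2$ and degree $d-|w|$. Let $\delta$ be a weight-preserving differential on series in the unstarred arrows, and let the $X_j$ be $\delta$-closed series in those arrows. Suppose that*
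$$P_{[3]}=\sum_{y\text{ unpaired}}[\delta(y)p_y]+\sum_w[p_{w^*}p_w],\qquad\Sigma^0_{[3]}=\sum_w[w^*\delta(w)]+\sum_j[X_jq_j].$$
*Then $E(\Sigma^0)_{[3]}=0$. Moreover, $D=\delta$ on unstarred arrows, $Dw^*=\pm\partial_w\Sigma^0_{[3]}$, and $Dq_j=0$.*

*Proof.* Extend $\delta$ by zero on the $w^*$ and $q_j$. Since $\partial_{w^*}\Sigma^0_{[3]}=\delta(w)$, equation (2.1) gives $E(\Sigma^0)_{[3]}=\delta\Sigma^0_{[3]}=0$. The rest is (4.1). ∎

## 5. Reduced pre-Calabi-Yau structures and double Poisson dg algebras

**Theorem 5.1.** *For every $d\in\mathbb Z$, the correspondence of Fernández and Herscovich induces a bijection*
$$\left\{\begin{matrix}\text{double Poisson dg algebras with}\\ \text{bracket of degree }-d\text{ and }\dim H<\infty\end{matrix}\right\}\Big/\!\sim\ \longrightarrow\ \left\{\begin{matrix}\text{reduced }d\text{-pre-Calabi-Yau}\\ \text{algebras with }\dim H<\infty\end{matrix}\right\}\Big/\!\sim .$$
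*On the left, $\sim$ is generated by quasi-isomorphisms of double Poisson dg algebras. On the right, it is generated by reduced quasi-isomorphisms.*

The map is well defined because strict morphisms are reduced. We prove surjectivity in Subsection 5.1 and injectivity in Subsection 5.2.

### 5.1. Rectification of objects

**Proposition 5.2.** *Let $(V,\Phi)$ be reduced, minimal and finite dimensional. There is a reduced quasi-isomorphism $G\rightsquigarrow V$ with $G$ short and reduced.*

*Proof.* Let $\Gamma$ have vertices $i^-$ and $i^+$ for $i\ge0$. We call $i$ the *level*. The arrows are as follows, where $i\geq0$ and $j$ indexes the basis of $V$.

| arrow | source → target | degree | weight |
|---|---|---|---|
| $a_{j,i}$ | $i^-\to i^+$ | $\lvert x_j\rvert$ | 1 |
| $z_{j,i}$ | $(i+1)^-\to i^+$ | $\lvert x_j\rvert-1$ | 1 |
| $a^*_{j,i}$ | $i^+\to i^-$ | $d-\lvert x_j\rvert$ | 2 |
| $z^*_{j,i}$ | $i^+\to(i+1)^-$ | $n-\lvert x_j\rvert$ | 2 |
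| $b_i^\pm$ | $(i+1)^\pm\to i^\pm$ | $0$ | 0 |
| $c_i$ | $i^+\to i^-$ | $0$ | 0 |
| $\gamma_i$ | $(i+1)^+\to i^-$ | $-1$ | 0 |

The quiver is based at $0^\pm$, with $c=c_0$. Define
$$\delta z_{j,i}=b_i^-a_{j,i}-a_{j,i+1}b_i^+,\qquad\delta\gamma_i=b_i^+c_i-c_{i+1}b_i^-,$$
and let $\delta$ vanish on the other arrows. Put
$$P=\sum_i[\delta(\gamma_i)p_{\gamma_i}]+\sum_{w\in\{a_{j,i},\,z_{j,i}\}}[p_{w^*}p_w],\qquad\Sigma^0=\sum_{j,i}[z^*_{j,i}\,\delta z_{j,i}]+\sum_j[a_{j,0}\,q_j].$$
As $V$ is finite dimensional, only finitely many arrows join any two vertices. So $P$ is a polyvector. No arrow occurs in $P$ together with its output, so $\{P,P\}=0$.

Fact 4.5 applies. It gives $Dh=\pm L(h)\pm R(h)$ for the letters $h$ in the next table, and $D=0$ on all other letters.

| $h$ | $L(h)$ | $R(h)$ |
|---|---|---|
| $z_{j,i}$ | $b_i^-a_{j,i}$ | $a_{j,i+1}b_i^+$ |
| $\gamma_i$ | $b_i^+c_i$ | $c_{i+1}b_i^-$ |
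| $a^*_{j,i+1}$ | $b_i^+z^*_{j,i}$ | $z^*_{j,i+1}b_{i+1}^-$ |
| $a^*_{j,0}$ | $q_j$ | $z^*_{j,0}b_0^-$ |

Write $D=D_L+D_R$ accordingly, and call the arrows $a_{j,i}$, $z^*_{j,i}$, $c_i$ *plain*. We will use three observations.

- The $L(h)$ are exactly the $q_j$ and the paths formed by a $b$ followed by a plain arrow.
- The $R(h)$ are exactly the paths formed by a plain arrow followed by a $b$.
- Only the $z^*$ raise the level, and only the $b$, $z$ and $\gamma$ lower it.

*Step 1: the morphism.* Let $\mathcal N$ be supported on the cycles of weight at least $4$ that contain a $q_j$ or a starred arrow. The derivation $D$ preserves the number of such letters. If $\Sigma\in\Sigma^0+\mathcal N$, each cycle of $\Sigma$ contains one, and hence so does each term of $\partial_y\Sigma$ for unstarred $y$. Therefore $E(\Sigma)\in\mathcal N$.

To see that $\mathcal N$ is acyclic, give a plain arrow with index $i$ *height* $i+1$. Give the $b$ and $q$ height $0$, and give $h$ the height of $L(h)$. Then $D_L$ preserves the height and $D_R$ raises it. By Fact 2.1 it suffices to treat $D_L$.

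Occurrences of the paths $L(h)$ never overlap. So every cycle is uniquely a cyclic word in *blocks*, meaning the $h$ and the $L(h)$, and in leftover letters. Exchanging a block $h$ with $L(h)$ does not change the rest of this decomposition. Let $\sigma$ be the derivation on such words that sends $D_Lh$ to $h$, and kills $h$ and the leftover letters. It preserves $\mathcal N$, and $D_L\sigma+\sigma D_L$ is multiplication by the number of blocks.

It remains to check that a cycle without blocks is not in $\mathcal N$. In such a cycle a $b$ can only be followed by another $b$. No cycle consists of $b$'s alone, so no $b$ occurs. Then no letter lowers the level, so no $z^*$ occurs either. The letters $a^*$ and $q$ are themselves blocks. This proves the claim.

Lemma 4.4 now gives a short reduced algebra $G=G(\Gamma,P^S)$ and a morphism $F:G\rightsquigarrow V$.

*Step 2: it is a quasi-isomorphism.* There are no primitive paths of weight $0$, and those of weight $1$ are the $a_{j,0}$. The dual of $F_1$ sends $x_j$ to $a_{j,0}$ plus terms of higher weight. By Fact 2.1, it suffices to show that the primitive paths of each weight $m\ge2$ span an acyclic complex under $D|_{q=c=0}$.

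This complex is finite dimensional. Indeed, $m$ bounds the number of letters $a,z,a^*,z^*$. The number of letters $b,z,\gamma$ equals the number of letters $z^*$, and no two letters $c_i$ are consecutive.

Now give $h$ the height of $R(h)$. Then $D_R$ preserves the height and $D_L$ lowers it. The resulting filtration is finite, so it suffices to treat $D_R$. The paths $R(h)$ do not overlap and do not contain $c_0$. The homotopy of Step 1, with blocks $h$ and $R(h)$, therefore contracts the span of the primitive paths that have a block.

In a primitive path without blocks, a $b$ can only be preceded by another $b$. The first letter is not a $b$, since the path starts at level $0$. So the path has no $b$, and hence no $z^*$. It stays at level $0$ and avoids $c_0$, so it is some $a_{j,0}$. This has weight $1$, and the proof is complete. ∎

*Proof of surjectivity in Theorem 5.1.* By Theorem 3.3, each class on the right contains a minimal finite dimensional $V$. Propositions 5.2 and 4.3 give reduced quasi-isomorphisms $G\rightsquigarrow V$ and $G\rightsquigarrow U(G)$, and $U(G)$ is strict. ∎

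**Remark 5.3.** The part of $P^S$ with two outputs does not depend on $S$. Hence the product and the double bracket of $U(G)$ depend only on the graded vector space $V$. All minimal reduced structures on $V$ are obtained by varying the differential of a single graded double Poisson algebra, which is free on countably many generators.

### 5.2. Rectification of morphisms

**Proposition 5.4.** *Let $(A,\Pi_A)$ and $(B,\Pi_B)$ be strict, and let $(V,\Phi)$ be reduced, minimal and finite dimensional. Let $F_A:A\rightsquigarrow V$ and $F_B:B\rightsquigarrow V$ be reduced morphisms, with $F_B$ a quasi-isomorphism.*

*Then there are a short reduced algebra $G$, a reduced morphism $F:G\rightsquigarrow V$, and strict morphisms $i_A:A\to G$ and $i_B:B\to G$ such that $i_B$ is a quasi-isomorphism and $F_1i_I=(F_I)_1$ for $I=A,B$.*

*Proof.* Write the terms $[yq]$ of $F_I$ as $\sum_j[\ell_{I,j}\,q_j]$. Let $\Gamma$ have the six vertices $\pm$, $A^\pm$, $B^\pm$ and the following arrows.

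| arrow | source → target | degree | weight |
|---|---|---|---|
| $c$ | $+\to-$ | $0$ | 0 |
| $\alpha_I$ | $-\to I^-$ | $0$ | 0 |
| $\beta_I$ | $I^+\to+$ | $0$ | 0 |
| inputs $y_I$ of $I$ | $I^-\to I^+$ | as in $I$ | 1 |
| $b^\pm$ | $B^\pm\to A^\pm$ | $1$ | 0 |
| $\gamma$ | $A^+\to B^-$ | $-1$ | 0 |
| $z_j$ | $B^-\to A^+$ | $\lvert x_j\rvert$ | 1 |
| $z_j^*$ | $A^+\to B^-$ | $d-\lvert x_j\rvert$ | 2 |

On the $y_I$, let $\delta$ be the differential given by the terms $[yp]$ of $\Pi_I$. Then $\delta\ell_{I,j}=0$, because $V$ is minimal. Put
$$\delta\alpha_A=\alpha_Bb^-,\qquad\delta\beta_B=-b^+\beta_A,\qquad\delta\gamma=\beta_Ac\alpha_B,$$
$$\delta z_j=(-1)^{|x_j|}\ell_{B,j}b^+-b^-\ell_{A,j},$$
and let $\delta$ vanish on the other arrows. Then $\delta^2=0$, and the following series are closed:
$$c_A=\beta_Ac\alpha_A-\gamma b^-,\qquad c_B=\beta_Bc\alpha_B-b^+\gamma,$$
$$X_j=\alpha_A\ell_{A,j}\beta_A+\alpha_B\ell_{B,j}\beta_B+\alpha_Bz_j\beta_A.$$

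Define
$$P=\Pi_A|_{c=c_A}+\Pi_B|_{c=c_B}+\sum_{w\in\{\alpha_A,\beta_B,\gamma\}}[\delta(w)p_w]+\sum_j[p_{z_j^*}p_{z_j}].$$
The last sum is finite, so $P$ is a polyvector. The identity $\{P,P\}=0$ follows from $\{\Pi_I,\Pi_I\}=0$, $\delta c_I=0$ and $\delta^2=0$.

Let $\widetilde F_I$ be obtained from $F_I$ by the substitutions $q_j\mapsto\beta_Iq_j\alpha_I$ and $c\mapsto\beta_Ic\alpha_I$. Put
$$\Sigma^0=\widetilde F_A+\widetilde F_B+\sum_j[\alpha_Bz_j\beta_Aq_j]+\sum_j[z_j^*\,\delta z_j].$$
Fact 4.5 applies, and gives $Dz_j^*=\pm\beta_Aq_j\alpha_B$.

*Step 1: the morphism.* Let $\mathcal N$ be supported on the cycles of weight at least $4$ that meet both $\{A^\pm\}$ and $\{B^\pm\}$. Let $r_A$ be the operation that deletes every term meeting $\{B^\pm\}$, and define $r_B$ symmetrically.

For $\Sigma\in\Sigma^0+\mathcal N$ we have
$$r_I\Sigma=\widetilde F_I,\qquad r_IP=\Pi_I|_{c=\beta_Ic\alpha_I}.\tag{5.1}$$
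In each cycle of $\Phi$, the letters $x$ alternate with the letters $q,c$. So the substitution $x\mapsto\alpha_Ix\beta_I$ has the same effect on $\Phi$ as $q\mapsto\beta_Iq\alpha_I$, $c\mapsto\beta_Ic\alpha_I$. Hence $r_IE(\Sigma)$ is the defect of (HJ) for $F_I$ after the latter substitution, and it vanishes. It follows that $E(\Sigma)\in\mathcal N$.

A cycle in $y,q$ passes through $\pm$ only along paths $\beta_Ic\alpha_J$ and $\beta_Iq_j\alpha_J$. Treat these paths as single letters. The letters going from $\{A^\pm\}$ to $\{B^\pm\}$ are then
$$\gamma,\quad\beta_Ac\alpha_B,\quad z_j^*,\quad\beta_Aq_j\alpha_B.$$
Call them *crossings*. A cycle meets both sets exactly when it has a crossing, and $D$ does not lower the number of crossings.

Filter $\mathcal N$ by that number. On the graded pieces, $D$ sends $\gamma\mapsto\beta_Ac\alpha_B$ and $z_j^*\mapsto\pm\beta_Aq_j\alpha_B$. It sends the letters that are not crossings to series without crossings. Let $\sigma$ be the derivation that reverses these two assignments and kills all other letters. On the graded pieces, $D\sigma+\sigma D$ counts the crossings. By Fact 2.1, $\mathcal N$ is acyclic. Lemma 4.4 gives $G=G(\Gamma,P^S)$ and $F$.

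*Step 2: the inclusions.* The primitive paths that survive $r_I$ are the $\alpha_Iy_I\beta_I$. Their basis vectors span a copy of $I$ in $G$, which defines $i_I$. By (5.1), $r_IS=0$, so $r_IP^S=r_IP$. Applying $r_I$ to (4.2), and moving $\alpha_I,\beta_I$ as in Step 1, gives (HJ) for $i_I$. The identity $r_IF=\widetilde F_I$ gives $F_1i_I=(F_I)_1$.

*Step 3: $i_B$ is a quasi-isomorphism.* The kernel of its dual consists of the series of primitive paths through $A^+$. By Fact 2.1, it suffices to show that this kernel is acyclic under $D|_{q=c=0}$.

Cut each path at its first visit to $A^+$. This writes the kernel as a completed tensor product of complexes. The first factor $M$ consists of the series in
$$\alpha_Ay_A,\qquad\alpha_Bb^-y_A,\qquad\alpha_By_Bb^+,\qquad\alpha_Bz_j.$$
The first two families form a subcomplex, which is the cone of an identity map. The quotient is the cone of $x_j\mapsto\ell_{B,j}$, up to signs and a shift. It is acyclic because $F_B$ is a quasi-isomorphism.

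Thus $M$ is the dual of an acyclic complex. The transpose of a contracting homotopy of that complex acts on the first factor of arbitrary series, and contracts the kernel. ∎

**Theorem 5.5.** *Let $f:A\rightsquigarrow B$ be a reduced morphism between double Poisson dg algebras, and assume $\dim H(B)<\infty$. There is a diagram of morphisms of double Poisson dg algebras*
$$A\xleftarrow{\ \sim\ }U(A)\longrightarrow U(G)\xleftarrow{\ \sim\ }U(B)\xrightarrow{\ \sim\ }B$$
*that induces $H(f_1)$ on cohomology. The marked arrows are quasi-isomorphisms.*

*Proof.* By Theorem 3.3, choose a reduced quasi-isomorphism $F_B:B\rightsquigarrow V$ with $V$ minimal. Apply Proposition 5.4 with $F_A=F_B\circ f$. Then $F$ is a quasi-isomorphism, and $H(i_B)^{-1}H(i_A)=H(f_1)$.

For $I=A,B$, apply Proposition 4.3 to the linear morphisms $\mathrm{id}_I$ and $\iota\circ i_I$. This gives strict morphisms $U(I)\to I$ and $U(I)\to U(G)$. Under the isomorphisms $H(\iota_1)$, they induce the identity and $H(i_I)$, respectively. ∎

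*Proof of injectivity in Theorem 5.1.* If $A$ and $B$ have the same image, Theorem 3.3 gives a reduced quasi-isomorphism $f:A\rightsquigarrow B$. All four arrows in Theorem 5.5 are then quasi-isomorphisms. ∎

**Corollary 5.6.** *Every double $P_\infty$-algebra with finite dimensional cohomology is quasi-isomorphic to a double Poisson dg algebra. A double Poisson dg algebra $A$ with finite dimensional cohomology is joined to $H(A)$ by a zigzag of quasi-isomorphisms of double Poisson dg algebras if and only if there is a reduced quasi-isomorphism $A\rightsquigarrow H(A)$.*

## 6. The two hypotheses of the main theorem

### 6.1. Arbitrary pre-Calabi-Yau structures

A minimal structure with a nonzero term $[qq]$ receives no morphism from a strict one, since every cycle on the left of (HJ) would contain an input. So reducedness cannot simply be omitted from Theorem 5.1. The following holds without it.

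**Theorem 6.1.** *Every $d$-pre-Calabi-Yau algebra with finite dimensional cohomology is quasi-isomorphic to a short one.*

*Proof.* By Theorem 3.3 we may assume that the algebra is minimal and finite dimensional. We repeat the proof of Proposition 5.2 with a single base vertex $-=+$ and no arrow $c$.

A primitive path now means a nontrivial closed path at the base vertex that does not visit it in between. Closed paths at that vertex factor uniquely into primitive ones. All cycles of $\Phi$ still have weight at least $4$, including $[qq]$. So Lemmas 4.1, 4.2 and 4.4 hold with the same proofs, with "reduced" omitted and with "$c=0$" read as "discard the nonprimitive paths".

In the quiver of Proposition 5.2, identify $i^-$ with $i^+$ and $b_i^-$ with $b_i^+$, and delete the $c_i$ and $\gamma_i$. The three observations after the second table remain true, so Step 1 is unchanged.

In Step 2, the middle vertex of $R(h)$ has positive level, so exchanging $h$ with $R(h)$ preserves primitivity. A primitive path without blocks again stays at level $0$, and is therefore some $a_{j,0}$. The rest of that step is unchanged. ∎

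### 6.2. A structure that cannot be rectified

We return to the one-vertex notation. Let $V$ have a basis formed by $v$ and by $v_m,v'_m$ for $m\ge2$, with degrees
$$|v|=1,\qquad|v_m|=2m-d,\qquad|v_m'|=2-2m^2.$$
It is finite dimensional in each degree. Let $x$ be the input of $v$, and let $q,q_m,q'_m$ be the outputs of $v,v_m,v_m'$. Put
$$\Phi=\sum_{m\ge2}\big[\,xq'_m\,(xq_m)^m\big].$$
This is a polyvector of degree $d+2$. No input occurs in it together with its output, so $\{\Phi,\Phi\}=0$. The structure is minimal and reduced.

For $d=0$ it is a double $P_\infty$-algebra in the sense of [FH], Def. 6.1, with zero product. Indeed, $v$ is odd, and the bracket of $m+1$ copies of $v$ is, up to sign, the symmetric tensor $\sum_iv_m^{\otimes i}\otimes v_m'\otimes v_m^{\otimes(m-i)}$.

**Theorem 6.2.** *No double Poisson dg algebra has a quasi-isomorphism to $(V,\Phi)$, reduced or not. Hence the surjectivity in Theorem 5.1 fails for cohomology that is only finite dimensional in each degree.*

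*Proof.* Suppose that $F:A\rightsquigarrow V$ is such a quasi-isomorphism. Choose a basis of $A$ containing a cocycle $a$ with $F_1(a)=v$, and let $y$ be its input. The double bracket of $a$ with itself is a finite sum of elementary tensors, say $N$ of them. So the terms of the structure of $A$ whose only input is $y$ are terms $[yyp]$ and a sum $\sum_{k=1}^N[y\,p_k\,y\,p'_k]$.

In (HJ), set $q$ and all inputs other than $y$ to zero. Keep only the cycles in which inputs and outputs alternate. These are cycles in the letters $s_m=yq'_m$ and $t_m=yq_m$.

On the left, the terms $[yyp]$ contribute nothing. What remains is $\sum_{k=1}^N[T_kT'_k]$, where $T_k,T'_k$ are series in the $s_m,t_m$ without constant term.

On the right, only the alternating paths of $\partial^R_qF$ that begin and end with $y$ contribute. Their sum is $(1+\varepsilon)y$, where $\varepsilon$ is a series in the $s_m,t_m$ without constant term. So the right side is the image of $\sum_m[s_mt_m^m]$ under
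$$s_m\mapsto(1+\varepsilon)s_m,\qquad t_m\mapsto(1+\varepsilon)t_m.$$
This substitution is the identity plus terms that raise the length, so it is invertible. Applying its inverse, and renaming the $T_k,T'_k$, we get
$$\sum_{m\ge2}[s_mt_m^m]=\sum_{k=1}^N[T_kT'_k].$$

Apply $\partial_{s_m}$. This writes $t_m^m$ as a convergent sum of two-sided multiples of the $T_k$ and $T'_k$. Now pass to the commutative ring $\Bbbk[[t_2,\dots,t_{2N+2}]]$ by sending all other letters to zero. The images of the $T_k,T_k'$ generate a proper ideal with $2N$ generators. It contains a power of each of the $2N+1$ variables, which contradicts Krull's height theorem.

The last assertion follows because, by Theorem 3.3, a zigzag of reduced quasi-isomorphisms can be replaced by a single one. ∎
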